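\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\II}{\mathrm{II}}

\title[Index-one capillary hypersurfaces in all dimensions]{Index-one capillary minimal hypersurfaces in all dimensions, without volume growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A properly embedded capillary minimal hypersurface in \(\R^{n+1}_+\), \(n\ge3\), with compact boundary and Morse index one is a catenoid truncation. This holds in every dimension, for every contact angle, and with no assumption on volume growth. If the boundary is noncompact, the angle is not \(\frac\pi2\), and there is more than one end, then finite index already forces the capillary hairpin. The hypothesis on the ends is unnecessary in the range of dimensions and angles of Wang--Zhang, and it cannot be dropped in \(\R^8_+\).
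\end{abstract}
\maketitle

\section{Introduction}
Throughout, \(n\ge3\) and \(M^n\) is a connected, properly embedded minimal hypersurface in \(\R^{n+1}_+=\{x_{n+1}\ge0\}\). It meets \(\{x_{n+1}=0\}\) along \(\partial M\ne\varnothing\) at a constant angle \(\theta\in(0,\pi)\). Such an \(M\) is complete and two-sided. If \(h\) is its second fundamental form and \(\mu\) its outer conormal, the second variation is
\[
 Q(f)=\int_M\bigl(|\nabla f|^2-|h|^2f^2\bigr)-\int_{\partial M}qf^2,
 \qquad q=\cot\theta\,h(\mu,\mu).
\]
We denote by \(\Ind_\theta(M)\) the index of \(Q\) on compactly supported functions, which need not vanish on \(\partial M\).

Lu \cite[Theorem 2]{Lu} showed that if \(\Ind_\theta(M)=1\), then \(M\) is a catenoid truncation or the capillary hairpin, a two-ended hypersurface constructed in \cite[Proposition 6]{Lu}. That theorem assumes Euclidean volume growth, \(|M\cap B_R|\le CR^n\), and the conditions of Wang--Zhang \cite{WZ}:
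\begin{equation}\label{range}
 n\le4,\quad\text{or}\quad n=5,\ |\theta-90^\circ|<16.664^\circ,
 \quad\text{or}\quad n=6,\ |\theta-90^\circ|<4.580^\circ .
\end{equation}
Our main result makes no growth assumption.

\begin{theo}\label{classification}
Let \(n\ge3\), \(\theta\in(0,\pi)\), and \(\Ind_\theta(M)=1\). Up to dilations and rigid motions, the following hold.
\begin{enumerate}
\item If \(\partial M\) is compact, \(M\) is a catenoid truncation.
\item Let \(\partial M\) be noncompact and \(\theta\ne\frac\pi2\). If \(M\) has more than one end, or if \eqref{range} holds, \(M\) is the capillary hairpin.
\end{enumerate}
In \textup{(2)} it is enough that \(M\) be nonflat and of finite index.
\end{theo}

One might hope for the same conclusion for all \(n\) and \(\theta\), with no condition on the ends. This is false, even under Euclidean volume growth.

\begin{theo}\label{example}
For every \(\theta\) in a neighborhood of \(\frac\pi2\) there is such a hypersurface \(M^7\subset\R^8_+\) with noncompact boundary, Euclidean volume growth, exactly one end, and \(\Ind_\theta(M)=1\).
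\end{theo}

For \(n\le6\), two cases with noncompact boundary are not settled here. The first is that of one end when \(n=5,6\) and \eqref{range} fails, where the flatness of stable capillary cones is not known in general. The second is \(n=6\), \(\theta=\frac\pi2\), where we do not remove the growth assumption from Lu's theorem. For \(\theta=\frac\pi2\) and \(n\le5\), that assumption holds automatically by reflection and \cite{CL,CLMS,Maz}.

Without boundary, Chodosh--Gianocca \cite{CG} characterized the catenoid by its index among embedded hypersurfaces of finite total curvature; see \cite{Li} for the free boundary case. Li--Lu--Xia \cite{LLX} proved the stable capillary Bernstein theorem in \(\R^4_+\) without volume growth. For the one-phase Bernoulli problem, which is the limit \(\theta\to0\), finite-index solutions are studied in \cite{FFS}, and the two-ended solution is shown to be unique in \cite{OP}.

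Theorem~\ref{classification} rests on the following structure theorem. We call \(M\) \emph{regular at infinity} if the conclusion of \cite[Theorem 3]{Lu} holds. Thus \(M\) has finitely many ends, and each is a graph over a horizontal hyperplane or a capillary half-hyperplane, with an expansion whose first decaying term has order \(|X|^{2-n}\).

\begin{theo}\label{structure}
Let \(n\ge3\) and \(\Ind_\theta(M)<\infty\). Suppose that \(\partial M\) is compact or that \(\theta\ne\frac\pi2\). Then \(M\) has Euclidean volume growth. If, in addition, \(\partial M\) is compact or \(M\) has more than one end, then \(M\) is regular at infinity.
\end{theo}

For compact boundary, the closest earlier result is due to Colding--Minicozzi \cite[Theorem 3.7]{CM}, who assume that the height grows sublinearly. Here the height is only bounded on one side.

\medskip
\noindent\textbf{Strategy and proof outline.}
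No curvature estimate is available for \(n\ge7\). We use instead a one-sided estimate, Proposition~\ref{one-sided}, which needs no area bound. A Pohozaev identity shows that the Green function of a nearly horizontal sheet is nearly Euclidean. A De Giorgi iteration then detaches this sheet from the rest of \(M\). This step is a quantitative form of the one-end theorem of Cao--Shen--Zhu \cite{CSZ}; compare the iteration in \cite{Bel}. It follows that, away from the horizontal ends, the volume of \(M\) is controlled by a thin layer along the wall. When \(\theta\ne\frac\pi2\), embeddedness bounds the volume of this layer.

If there are several ends, we show that the tangent cones at infinity are flat. This is a theorem of Frankel type \cite{Fra}, proved with the hyperbolic distance of the half-space. The evolution equation behind it is the one used by Brendle \cite{Bre}. Finally, we compare two hairpins at points with the same normal, in the spirit of \cite{GM}. The index computation for compact boundary and the moving plane arguments are quoted from \cite{Lu}.

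\medskip
\noindent\textbf{Organization of this paper.}
Section~\ref{sec:prelim} fixes notation and states what we use from \cite{Lu}. Section~\ref{sec:one-sided} contains the one-sided estimate. Theorem~\ref{structure} is proved in Sections~\ref{sec:growth} and~\ref{sec:ends}, Theorem~\ref{classification} in Section~\ref{sec:class}, and Theorem~\ref{example} in Appendix~\ref{sec:example}.

\section{Preliminaries}\label{sec:prelim}
Write \(X=(y,t)\), where \(y=(x',x_n)\in\R^n\) and \(t=x_{n+1}\), and put \(r=|X|\). Balls \(B_R\) are Euclidean, balls \(B_R^M\) are intrinsic, and \(|S|\) is the volume of \(S\). The unit normal \(\nu\) points out of one of the two regions bounded by \(M\), and \(\nu_{n+1}=\cos\theta\) on \(\partial M\). Reversing \(\nu\) replaces \(\theta\) by \(\pi-\theta\) and preserves \(Q\). A relatively open set \(U\subset M\) is \emph{stable} if \(Q\ge0\) on \(\operatorname{Lip}_c(U)\). Differential inequalities are meant in the sense of distributions on \(M\setminus\partial M\).

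The height \(t\) is harmonic, and positive off \(\partial M\). On \(\partial M\), the vector \(\mu\) is a principal direction, \(\partial_\mu t=-\sin\theta\), and \(\dv_{\partial M}\mu=-q\). Hence
\begin{equation}\label{trace}
 \sin\theta\int_{\partial M}f\le\int_M|\nabla t|\,|\nabla f|
 \qquad(0\le f\in\operatorname{Lip}_c(M)).
\end{equation}
Together with the Michael--Simon inequality this gives, as in \cite[Section 2]{Lu},
\begin{equation}\label{Sob}
 \|f\|_{L^{2n/(n-2)}}\le C\|\nabla f\|_{L^2},\qquad |B^M_R(p)|\ge cR^n,
\end{equation}
with constants depending only on \(n\) and \(\theta\).

\begin{lemm}\label{cacc}
Let \(U\) be stable and \(\eta\in\operatorname{Lip}_c(U)\). Then \(\int|h|^2\eta^2\le C_\theta\int|\nabla\eta|^2\). If \(u\) is harmonic in \(U\) and vanishes on \(U\cap\partial M\), then
\[
 \int\bigl(|h|^2|\nabla u|^2+|\nabla|\nabla u||^2\bigr)\eta^2\le n\int|\nabla u|^2|\nabla\eta|^2 .
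\]
\end{lemm}
\begin{proof}
Let \(F\) be locally Lipschitz, with \(F^2\) smooth and \(\partial_\mu F^2=2qF^2\). Then
\[
 0\le Q(F\eta)=\int F^2|\nabla\eta|^2-\int\bigl(\tfrac12\Delta F^2-|\nabla F|^2+|h|^2F^2\bigr)\eta^2 .
\]
The function \(F=1-\cos\theta\,\nu_{n+1}\) is admissible, and the bracket equals \(F|h|^2\). The test function \(F=|\nabla u|\) of Schoen--Yau \cite{SY} is also admissible, because \(\nabla^2u(\mu,\mu)=q\,\partial_\mu u\) on \(\partial M\); this cancellation is used in \cite{Lu,LLX}. By Bochner's formula and the refined Kato inequality, its bracket is at least \(\frac1{n-1}|\nabla F|^2+\frac1n|h|^2F^2\).
\end{proof}

\begin{prop}[Lu \cite{Lu}]\label{Lu}
Let \(n\ge3\) and \(\theta\in(0,\pi)\).
\begin{enumerate}
\item[(a)] Let \(M\) have Euclidean volume growth. If \(r|h|\to0\) at infinity, then \(M\) is regular at infinity. This is the case if the index is finite and \eqref{range} holds.
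\item[(b)] If \(M\) is regular at infinity, \(\partial M\) is compact, and \(\Ind_\theta(M)=1\), then \(M\) is a catenoid truncation.
\item[(c)] Let \(M\) be nonflat and regular at infinity, with noncompact boundary and \(\theta\ne\frac\pi2\). Put \(\tau=|\tan\theta|\). After a horizontal rigid motion, \(M\) is a graph \(t=v(y)\) over the closure of a domain \(\mathcal D\), with \(|Dv|<\tau\) in \(\mathcal D\), and with \(v=0\), \(|Dv|=\tau\), \(q>0\) on \(\partial\mathcal D\). The function \(v\) depends only on \(|x'|\) and \(|x_n|\), and \(v_1<0\) for \(x_1>0\). The section
\[
 \Sigma=\overline{\mathcal D}\cap\{x_1\ge0,\ x_2=\dots=x_{n-1}=0\}
\]
is a strip bounded by the \(x_n\)-axis and by a curve in \(\partial\mathcal D\). The two ends are \(\pm x_n=u(x',t)\), where, with \(b,m>0\) and the corresponding derivative bounds,
\begin{equation}\label{expansion}
 u=b+t/\tau-m\rho^{2-n}+O(\rho^{1-n}),\qquad \rho^2=|x'|^2+t^2/\sin^2\theta .
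\end{equation}
The capillary hairpin satisfies these hypotheses for every \(n\ge3\) and \(\theta\ne\frac\pi2\).
\end{enumerate}
\end{prop}

Part (c) is \cite[Propositions 6 and 7]{Lu}, including the last part of the proof of Proposition~7. Parts (a) and (b) are proved in \cite[Sections 4 and 5]{Lu}, where \eqref{range} is a standing assumption. However, Section~4 there uses \eqref{range} and the index only to obtain \(r|h|\to0\). The compact-boundary argument of Section~5 uses only the end expansions and results of \cite{CG} valid in all dimensions.

\section{A one-sided estimate without area bounds}\label{sec:one-sided}
In this section constants depend only on \(n\) and \(\theta\). Put \(\Theta(u)=\min\{1,(3u-1)_+\}\).

\begin{lemm}\label{separation}
Let \(W\) be a stable union of components of \(M\cap B_2(p)\). Let \(\chi_0\in H^1(W;[0,1])\) vanish on \(\partial M\), and suppose that
\[
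 Y_0=\int_W|\nabla\chi_0|^2+|\{0<\chi_0<1\}|
\]
is sufficiently small. Then there is a union \(W'\) of components of \(W\cap B_1(p)\), disjoint from \(\partial M\), such that \(\chi_0=1_{W'}\) in \(W\cap B_1(p)\) outside a set of volume at most \(CY_0\).
\end{lemm}
\begin{proof}
Let \(W_k=W\cap B_{1+2^{-k}}(p)\). Given \(\chi_k\) on \(W_k\), define \(Y_k\) in the same way as \(Y_0\), and assume \(Y_k\le1\). Let \(u\) be the harmonic function with \(u-\chi_k\in H^1_0(W_k\setminus\partial M)\), and set \(\chi_{k+1}=\Theta(u)\) on \(W_{k+1}\).

Both \(u\) and \(u-\chi_k\) have energy at most \(Y_k\). By \eqref{Sob}, the set
\[
 S_k=\{0<\chi_k<1\}\cup\{|u-\chi_k|\ge\tfrac14\}
\]
has volume at most \(CY_k\). It contains \(\{\frac14<u<\frac34\}\) and \(\{\chi_{k+1}\ne\chi_k\}\). Take \(\eta\in\operatorname{Lip}_c(W_k)\) with \(\eta=1\) on \(W_{k+1}\) and \(|\nabla\eta|\le C2^k\). Apply \eqref{Sob} to \(\eta(u-\frac14)_+(\frac34-u)_+\) and, using Lemma~\ref{cacc}, to \(\eta|\nabla u|\). We obtain
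\[
 |\{\tfrac13<u<\tfrac23\}\cap W_{k+1}|\le(C4^kY_k)^{\frac n{n-2}},\qquad
 \|\nabla u\|^2_{L^{2n/(n-2)}(W_{k+1})}\le C4^kY_k .
\]
H\"older's inequality now gives \(Y_{k+1}\le(C4^kY_k)^{n/(n-2)}\). For small \(Y_0\), induction yields \(Y_k\le2^{-nk}Y_0\).

Thus \(\sum|S_k|\le CY_0\), and \(\chi_k\) converges in \(H^1(W\cap B_1(p))\). The limit is locally constant, takes the values \(0\) and \(1\), has zero trace on \(\partial M\), and equals \(\chi_0\) outside \(\bigcup S_k\).
\end{proof}

For \(p\in M\setminus\partial M\), define the regularity scale
\[
 \varrho(p)=\sup\{R:\ B^M_R(p)\cap\partial M=\varnothing,\ |h|\le R^{-1}\text{ on }B^M_R(p)\}\in(0,\infty).
\]

\begin{prop}\label{one-sided}
There is \(\epsilon_0\in(0,1)\) with the following property. Suppose that the component \(W\) of \(M\cap B_{\varrho(p)/\epsilon_0}(p)\) containing \(p\) is stable. Then no continuous function \(\phi\ge0\) on \(W\) satisfies
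\[
 \phi(p)\le\epsilon_0\varrho(p)^2,\qquad -\Delta\phi\ge|\nabla t|^2-\epsilon_0 .
\]
\end{prop}
\begin{proof}
Take counterexamples with constants \(\epsilon_j\to0\); we mostly omit the index \(j\). Translate and dilate so that \(p=0\) and \(\varrho(p)=1\). In this proof \(X\), \(r\) and \(t\) are measured from \(p\). Choose \(R_j\in[\epsilon_j^{-1/4},2\epsilon_j^{-1/4}]\) with \(\partial B_{R_j}\) transverse to \(M\) and \(\partial M\), and replace \(W\) by the component of \(M\cap B_{R_j}\) containing \(0\). All integrals are taken in \(W\).

Let \(G\) be the Green function of \(W\) with pole \(0\), vanishing on \(\partial M\cup\partial B_{R_j}\), and normalized by \(G\sim r^{2-n}\) at \(0\). Since \(r^{2-n}\) is superharmonic,
\[
 \chi:=r^{n-2}G\in[0,1].
\]
We will apply Lemma~\ref{separation} to \(\Theta(\chi)\).

\emph{Step 1: integral bounds.} Every continuous superharmonic \(\Phi\ge0\) satisfies
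\begin{equation}\label{Riesz}
 \int G\,(-\Delta\Phi)\le(n-2)|S^{n-1}|\,\Phi(0).
\end{equation}
The function \(\Psi=(1+r^2)^{\frac{2-n}2}\) has \(-\Delta\Psi\ge n(n-2)(1+r^2)^{-\frac{n+2}2}\). Hence
\begin{equation}\label{sharp}
 n\int\chi\,r^{2-n}(1+r^2)^{-\frac{n+2}2}\le|S^{n-1}|.
\end{equation}
Rescaling \(\Psi\) gives \(\int_{B_\lambda}G\le C\lambda^2\) for all \(\lambda>0\). Let \(A_\lambda=\{\lambda<r<2\lambda\}\), with \(8\lambda\le R_j\). From \(G\le r^{2-n}\), the Caccioppoli inequality and Lemma~\ref{cacc},
\begin{equation}\label{bounds}
 \int_{A_\lambda}\Bigl(G^2+\lambda^2|\nabla G|^2+\lambda^4|h|^2|\nabla G|^2+\lambda^4|\nabla|\nabla G||^2\Bigr)\le C\lambda^{4-n}.
\end{equation}

\emph{Step 2: small tilt.} Set \(\Phi=\phi+\frac14t^2+\frac{\epsilon_j}{2n}(R_j^2-r^2)\). Then \(\Phi(0)\to0\) and \(-\Delta\Phi\ge\frac12|\nabla t|^2\). By concavity of the geometric mean, \(-\Delta\sqrt{\Phi\Psi}\ge\frac14|t|(-\Delta\Psi)\). Put \(\sigma^2=|\nabla t|^2+t^2\). Applying \eqref{Riesz} to \(\Phi\) and \(\sqrt{\Phi\Psi}\), we find that \(\int_{B_\lambda}\sigma^2G\to0\) for each fixed \(\lambda\). Note that
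\[
 |X\cdot\nu|\le(1+r)\sigma,\qquad|\nabla\sigma^2|\le2\sigma(1+|h|).
\]
Let \(\eta\) be a cutoff supported in a fixed annulus. Then
\[
 \int\eta^2\sigma^2|\nabla G|^2=-\int G\,\nabla G\cdot\nabla(\eta^2\sigma^2),
\]
which tends to zero by the Cauchy--Schwarz inequality and \eqref{bounds}. Using this in \eqref{trace} with \(f=\eta^2|\nabla G|^2\), we conclude that
\begin{equation}\label{small}
 \int_{A_\lambda}(X\cdot\nu)^2\bigl(G^2+|\nabla G|^2\bigr)+\int_{\partial M\cap A_\lambda}|\nabla G|^2\longrightarrow0 .
\end{equation}

\emph{Step 3: the Pohozaev identity.} Multiply the volume measure by
\[
 r^{n-4}G^2,\qquad r^{n-4}G\,X\cdot\nabla G,\qquad r^{n-4}(X\cdot\nabla G)^2,\qquad r^{n-2}|\nabla G|^2,
\]
and push forward by \(s=\log r\). By \eqref{bounds}, a subsequence converges to measures \(\alpha,\beta,\gamma,e\) on \(\R\), whose masses on unit intervals are uniformly bounded. For \(\psi\in C_c^\infty(\R)\), integrate
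\[
 \dv\bigl(\psi(s)r^kV\bigr)=(\psi'+k\psi)r^{k-2}X\cdot V+\psi r^k\dv V
\]
with the following choices, where \(m=n-2\):
\[
 \begin{array}{lll}
 k=n-4,&V=G^2X^\top,&\dv V=nG^2+2G\,X\cdot\nabla G;\\[1mm]
 k=m,&V=G\nabla G,&\dv V=|\nabla G|^2;\\[1mm]
 k=m,&V=2(X\cdot\nabla G)\nabla G-|\nabla G|^2X^\top,&\dv V=-m|\nabla G|^2-E .
 \end{array}
\]
Here \(E=2(X\cdot\nu)h(\nabla G,\nabla G)\). By \eqref{bounds} and \eqref{small}, the boundary terms and all terms containing \(X\cdot\nu\) disappear in the limit. Therefore
\[
 \alpha'=2m\alpha+2\beta,\qquad\beta'=m\beta+e,\qquad(2\gamma-e)'=m(2\gamma-e)-me .
\]
The measure \(P=2\gamma-e+m\beta\) satisfies \(P'=mP\), so the mass bound forces \(P=0\). Consequently
\[
 \alpha''=4(m^2\alpha+2m\beta+\gamma)\ge0,
\]
since the bracket is the limit associated with \(r^{n-4}(mG+X\cdot\nabla G)^2\). Thus \(\alpha\) is a bounded convex function, that is, a constant. It follows that \(\beta=-m\alpha\) and \(e=m^2\alpha\).

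The limit associated with \(r^{2-n}|\nabla\chi|^2\) is at most \(e+2m\beta+m^2\alpha=0\). Moreover \eqref{bounds} gives \(\int_{B_\delta}(|\nabla\chi|^2+\delta^{-2}\chi^2)\le C\delta^{n-2}\). Hence \(\int_{B_\lambda}|\nabla\chi|^2\to0\) for each \(\lambda\).

\emph{Step 4: conclusion.} Since \(\varrho(0)=1\), discs of a fixed size around \(0\) subconverge smoothly, and \(G\) dominates their Green functions. So \(\chi\) is as close to \(1\) as we like on a small intrinsic ball, uniformly in large \(j\). As \(\alpha\) is the limit associated with \(\chi^2r^{-n}\), this shows \(\alpha\ge|S^{n-1}|\). On the other hand,
\[
 \liminf\ n\int\chi^2r^{2-n}(1+r^2)^{-\frac{n+2}2}\ge n\alpha\int_0^\infty r(1+r^2)^{-\frac{n+2}2}\,dr=\alpha .
\]
Comparing with \eqref{sharp} and using \(\chi^2\le\chi\), we get \(\alpha=|S^{n-1}|\) and
\[
 \int_{B_\lambda}\chi(1-\chi)\to0,\qquad\int_{B_\lambda}\chi^2\to\omega_n\lambda^n .
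\]
Now apply Lemma~\ref{separation}, at scale \(\lambda\), to \(\Theta(\chi)\). The resulting union \(W'\) of components of \(W\cap B_\lambda\) misses \(\partial M\). It contains \(0\), because \(\Theta(\chi)=1\) on a fixed intrinsic ball. Finally,
\[
 |W'|\le|\{\chi\ge\tfrac23\}\cap B_\lambda|+o(1)\le\int_{B_\lambda}\bigl(\chi^2+3\chi(1-\chi)\bigr)+o(1)=\omega_n\lambda^n+o(1).
\]
If \(\lambda\) is large in terms of \(n\), Allard's theorem \cite{All} gives \(h\to0\) uniformly on \(W'\cap B_2\). This contradicts \(\varrho(0)=1\).
\end{proof}

\section{Euclidean volume growth}\label{sec:growth}
Let \(M\) have finite index, so that \(M\setminus\overline B_{R_0}\) is stable for some \(R_0\). From now on constants may depend on \(M\).

A \emph{horizontal end} is an end which is a graph \(t=u(y)\) over the exterior of a ball, with \(Du\to0\). By \cite[Proposition 3]{Sch}, it has bounded height, and \(r|h|\to0\) on it.

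There are only finitely many horizontal ends, by the argument of Li--Wang \cite{LW}. Indeed, let \(\mathcal H\) be the space of harmonic functions of finite energy vanishing on \(\partial M\). For each horizontal end, minimizing the energy gives an element of \(\mathcal H\) that differs from the indicator of this end by a function in \(L^{2n/(n-2)}\). These elements are linearly independent. By Lemma~\ref{cacc} and \eqref{Sob},
\[
 \|\nabla u\|_{L^{2n/(n-2)}(M\setminus B_{2R_0})}\le C\|\nabla u\|_{L^2(M\cap B_{2R_0})}\qquad(u\in\mathcal H).
\]
So the right side defines a norm on \(\mathcal H\) whose unit ball is precompact by elliptic estimates, and \(\dim\mathcal H<\infty\).

Enlarge \(R_0\) so that the horizontal ends are components of \(M\setminus\overline B_{R_0}\). Let \(N\) be the union of the other components.

\begin{lemm}\label{no-min}
There are \(\epsilon_1>0\) and \(R_1>R_0\) with the following property. Let \(p\in N\setminus\partial M\), \(|p|\ge R_1\), and \(t(p)\le3s\). If \(\phi\) is continuous on \(N\cap B_{s/\epsilon_1}(p)\) and
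\begin{equation}\label{super}
 -s^2\Delta\phi\ge e^{-t/s}|\nabla t|^2-\epsilon_1,
\end{equation}
then \(\phi\) does not attain its minimum at \(p\).
\end{lemm}
\begin{proof}
\emph{Step 1.} Let \(N_j=\lambda_j^{-1}N\) with \(\lambda_j\to\infty\). Let \(p_j\in N_j\) converge to \(p_*\ne0\), with \(\liminf\varrho(p_j)>0\). Suppose that there are \(L_j\to\infty\) and continuous functions \(\phi_j\ge0\) on \(N_j\cap B_{L_j}(p_j)\) with
\begin{equation}\label{supported}
 \phi_j(p_j)\to0,\qquad-\Delta\phi_j\ge e^{-C(1+|X-p_j|)}|\nabla t|^2-o(1).
\end{equation}
We claim that the \(p_j\) lie on graphs in \(N_j\) which converge smoothly on compact sets to \(\Pi=\{t=t(p_*)\}\setminus\{0\}\).

Around \(p_j\) there are discs of fixed size and bounded curvature. On them \(\phi_j\to0\) in \(L^1_{\rm loc}\), by the weak Harnack inequality. So \eqref{supported} forces the discs to converge to a horizontal disc. Each point \(p_*'\ne0\) of this disc is a limit of points \(p_j'\) for which our hypotheses hold again. If \(\varrho(p_j')\le\frac12\epsilon_0|p_j'|\) for infinitely many \(j\), a fixed multiple of \(\phi_j\) would contradict Proposition~\ref{one-sided}. Hence the discs around \(p'_j\) may be taken of radius \(c(n,\theta)|p_*'|\). We can therefore continue them along every path in \(\Pi\). Since \(\Pi\) is simply connected, the claim follows.

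\emph{Step 2.} We show that, for some \(\delta>0\) and all large \(R\), the set \(N\) contains no graph \(t=u(y)\le\delta R\) over \(\{R<|y|<4R\}\). It is enough to prove that any such graph extends over \(\{R<|y|<8R\}\), with
\[
 \sup_{2R<|y|<8R}u\le\tfrac32\sup_{R<|y|<4R}u .
\]
Indeed, iteration then gives an exterior graph with \(u=o(|y|)\). By the gradient estimate it is a horizontal end, and \(N\) contains none.

Take a sequence of such graphs with \(\delta\to0\) and \(R\to\infty\), rescaled so that \(R=1\). Step~1 applies with \(\phi_j=1-e^{-t}\). So the functions \(u_j>0\) extend, and tend smoothly to zero on \(\R^n\setminus\{0\}\). After normalization they subconverge to a positive harmonic function there. By B\^ocher's theorem this function is \(a+b|y|^{2-n}\) with \(a,b\ge0\). It does not increase with \(|y|\), and the inequality follows.

\emph{Step 3.} If the lemma fails, there are counterexamples \(p_j,s_j,\phi_j\) with \(\epsilon_1\to0\), \(|p_j|\to\infty\) and \(\phi_j(p_j)=0\). Rescale everything by \(\lambda_j^{-1}\), where \(\lambda_j=\min\{\varrho(p_j),\frac12\epsilon_0|p_j|\}\). Along a subsequence, the rescaled \(s_j\) are bounded below or tend to zero. In the first case the functions \(s_j^2\phi_j\) satisfy \eqref{supported}. In the second case \(1-e^{-t}\) does. Proposition~\ref{one-sided} therefore excludes \(\lambda_j=\varrho(p_j)\) for large \(j\). So Step~1 applies, and it produces graphs excluded by Step~2.
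\end{proof}

Put \(K=M\cap\overline B_{R_1}\) and \(L=(4n/\epsilon_1)^{1/2}\).

\begin{lemm}\label{inequalities}
Let \(s>0\) and \(f\in\operatorname{Lip}_c(M)\).
\begin{enumerate}
\item[(i)] If \(f=0\) on \(\partial M\cup K\), then \(\int_{N\cap\{t\le s\}}f^2\le Cs^2\int_M|\nabla f|^2\).
\item[(ii)] Let \(S\subset N\cap\{t\le s\}\) be a bounded Borel set. If \(0\le f\le1\), and \(f=1\) at all points of \(\partial M\cup K\) within Euclidean distance \(Ls\) of \(S\), then
\[
 |S|\le C\int_M\bigl(s^2|\nabla f|^2+f^2\bigr).
\]
\end{enumerate}
\end{lemm}
\begin{proof}
Let \(U\) be the intersection of \(M\setminus\partial M\) with a very large ball whose boundary is transverse to \(M\) and \(\partial M\).

(i) Let \(S=N\cap\{t\le s\}\cap\operatorname{supp}f\), and solve \(-s^2\Delta\psi=\epsilon_11_S\) with \(\psi\in H^1_0(U)\). The function \(\phi=1-e^{-t/s}-\psi\) satisfies \eqref{super}, is superharmonic off \(S\), and is nonnegative on \(\partial U\). A negative minimum would be attained in \(S\setminus\partial M\), contrary to Lemma~\ref{no-min}. Hence \(0\le\psi\le1\). Testing the equation with \(f^2/(1+\psi)\) gives \(\frac12\epsilon_1\int_Sf^2\le s^2\int|\nabla f|^2\).

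(ii) Let \(u\) minimize \(\int_U(s^2|\nabla u|^2+\frac12\epsilon_1u^2)\) among functions \(u\ge f\) with \(u=f\) on \(\partial U\). The solution of this obstacle problem is continuous, with \(u\le1\) and \(s^2\Delta u\le\frac12\epsilon_1\). Since \(f\) is a competitor, it suffices to show that \(u\ge\frac14\) on \(S\).

Suppose that \(u(p_0)<\frac14\) for some \(p_0\in S\). The function
\[
 \phi=1-e^{-t/s}+u+|X-p_0|^2/(Ls)^2
\]
satisfies \eqref{super} and \(\phi(p_0)<1-e^{-3}\). Let \(p\) minimize \(\phi\) on \(\overline N\cap\overline U\). Then \(t(p)\le3s\), \(|p-p_0|\le Ls\) and \(f(p)<1\). So \(p\notin\partial M\cup K\), contrary to Lemma~\ref{no-min}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{structure} for compact boundary]
Use Lemma~\ref{inequalities}(ii) with a fixed \(f\) equal to \(1\) on \(\partial M\cup K\). It gives \(|N\cap B_s|\le C(1+s^2)\). Since \(n\ge3\), the volume lower bound in \eqref{Sob} shows that \(N\) has no unbounded component. So \(M\) has only its finitely many horizontal ends, and Proposition~\ref{Lu}(a) applies.
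\end{proof}

Fix a cutoff \(\kappa\) equal to \(1\) on \(K\) and supported in \(B_{2R_1}\).

\begin{prop}\label{growth}
If \(\theta\ne\frac\pi2\), then for all \(z\in\R^n\) and \(R>0\),
\[
 a(z,R):=|M\cap\{|y-z|\le R,\ t\le R\}|\le CR^n .
\]
\end{prop}
\begin{proof}
Orient \(M\) so that \(\cos\theta>0\). Write
\[
 Z(\ell,s)=M\cap\{|y-z|\le\ell,\ t\le s\},\qquad\Lambda=(L+3)R,\qquad A=|Z(\Lambda,R/2)| .
\]
We claim that, for \(0<\delta<\frac14\), with constants independent of \(z\) and \(R\), and with \(C\) independent of \(\delta\),
\begin{equation}\label{absorb}
 a(z,R)\le C\delta A+C_\delta R^n .
\end{equation}
If \(R\le1\) and \(|z|\le2R_1+L+3\), this is clear by compactness. Otherwise \(R>1\), or \(\kappa=0\) on \(\{|y-z|\le\Lambda\}\). In both cases the errors caused below by \(\kappa\) are at most \(CR^n\), and so are the contributions of the horizontal ends.

Let \(\xi\) be a cutoff equal to \(1\) on \(Z(\Lambda-R,R/4)\) and supported in \(Z(\Lambda,R/2)\). Apply Lemma~\ref{inequalities}(i) to \((\nu_{n+1}-\cos\theta)(1-\kappa)\xi\), and estimate its energy by \(|\nabla\nu_{n+1}|\le|h|\) and Lemma~\ref{cacc}. For \(s\le R/4\) this gives
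\[
 \int_{Z(\Lambda-R,s)}(\nu_{n+1}-\cos\theta)^2\le Cs^2R^{-2}A+CR^n .
\]
Since \(M\) is embedded, the sign of \(\nu_{n+1}\) alternates along almost every vertical line. Hence \(\int_{Z(\ell,s)}\nu_{n+1}\le\omega_n\ell^n\). From \(\cos\theta\le2\nu_{n+1}+(\nu_{n+1}-\cos\theta)^2/\cos\theta\) we obtain
\begin{equation}\label{layer}
 |Z(\Lambda-R,s)|\le Cs^2R^{-2}A+CR^n\qquad(s\le R/4).
\end{equation}

Let \(\eta(y)\) be a cutoff equal to \(1\) for \(|y-z|\le\Lambda-2R\) and to \(0\) for \(|y-z|\ge\Lambda-R\). Put
\[
 \zeta_s=(1-t/s)_+,\qquad T(s)=\frac1s\int_{\{t<s\}}\eta^2|\nabla t|^2 .
\]
Test \(\Delta t=0\) with \(\eta^2(\zeta_{\delta R}-\zeta_{\delta^2R})\), which vanishes on \(\partial M\). By \eqref{layer},
\[
 T(\delta R)\le T(\delta^2R)+CR^{-1}|Z(\Lambda-R,\delta R)|\le C\delta^2R^{-1}A+C_\delta R^{n-1}.
\]
Now use Lemma~\ref{inequalities}(ii) with \(s=R\), \(S=N\cap Z(R,R)\) and \(f=\eta\max\{\zeta_{\delta R},\kappa\}\):
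\[
 a(z,R)\le C\delta^{-1}R\,T(\delta R)+C|Z(\Lambda-R,\delta R)|+CR^n .
\]
This proves \eqref{absorb}.

The set \(Z(\Lambda,R/2)\) is covered by \(C(n,L)\) cylinders of radius and height \(R/2\). For a fixed small \(\delta\), \eqref{absorb} therefore gives
\[
 a(z,R)\le\tfrac12\sup_{|z'-z|\le(L+3)R}a(z',R/2)+CR^n .
\]
Iterate this inequality. The centers stay in a bounded set, where \(a\) is bounded by properness. So the first term tends to zero, and the others sum to at most \(2CR^n\).
\end{proof}

\section{Asymptotic structure with more than one end}\label{sec:ends}
In this section \(M\) has finite index, noncompact boundary, and \(\theta\ne\frac\pi2\).

\begin{lemm}\label{wall}
For \(z\in\partial\R^{n+1}_+\) and \(1\le s\le R\), the set \(S=M\cap B_R(z)\cap\{t\le s\}\) satisfies
\[
 |S|\le CsR^{n-1},\qquad\int_S(\nu_{n+1}-\cos\theta)^2\le Cs^2R^{n-2}.
\]
\end{lemm}
\begin{proof}
We first prove this with \(N\) in place of \(M\). Let \(\xi\) be the product of \(1-\kappa\) and a standard cutoff for \(B_R(z)\). By Proposition~\ref{growth}, \(\int|\nabla\xi|^k\le CR^{n-k}\) for \(k=1,2\). The second bound follows from Lemma~\ref{cacc} and Lemma~\ref{inequalities}(i), applied to \((\nu_{n+1}-\cos\theta)\xi\).

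Let \(0<\sigma\le R\). Testing \(\Delta t=0\) with \(\xi^2\min\{t,\sigma\}\) gives \(\int_{\{t<\sigma\}}\xi^2|\nabla t|^2\le C\sigma R^{n-1}\). Lemma~\ref{inequalities}(i), applied to \(\xi\min\{t/\sigma,1\}\), then gives
\[
 \int_{N\cap\{\sigma\le t\le2\sigma\}}\xi^2\le C\sigma R^{n-1}.
\]
Summing over \(\sigma=2^{-k}s\) proves the first bound.

It remains to exclude horizontal ends. Suppose there is one. For large \(R'\), some unbounded component of \(N\setminus\overline B_{R'}\) meets \(\partial M\). It lies below the horizontal end, so its height is bounded. Its volume in \(B_R\) is then \(O(R^{n-1})\), contrary to \eqref{Sob}.
\end{proof}

Let \(\mathbb H=\{t>0\}\). A \emph{limit} of \(M\) is a varifold limit in \(\mathbb H\) of \(\lambda_j^{-1}(M-z_j)\), where \(\lambda_j\to\infty\) and \(z_j\in\partial\R^{n+1}_+\). By Proposition~\ref{growth}, the class of limits is compact. It is invariant under dilations and horizontal translations.

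By Schoen--Simon \cite{SS}, a limit is a stationary integral varifold whose singular set has dimension at most \(n-7\). A point with a tangent cone supported in a hyperplane is regular, and the convergence near regular points is smooth, with finitely many sheets. We call the connected components of the regular set \emph{pieces}. Each piece is stationary in \(\mathbb H\), because the singular set is small. By monotonicity, only finitely many pieces meet a given compact subset of \(\mathbb H\).

Let \(d\) be the distance of the hyperbolic metric \(t^{-2}|dX|^2\).

\begin{lemm}\label{multiplicity}
Every limit has multiplicity one, and distinct pieces satisfy \(d(P_1,P_2)>0\).
\end{lemm}
\begin{proof}
Suppose that a piece \(P\) has higher multiplicity. Adjacent sheets converging to \(P\) have opposite normals, because \(M\) bounds a region. Since \(\cos\theta\ne0\), the second bound in Lemma~\ref{wall} gives
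\[
 |P\cap B_R\cap\{t<s\}|\le Cs^2R^{n-2}\qquad(0<s\le R).
\]
Cutting off at height \(s\to0\), we see that \(P\) is stationary in all of \(\R^{n+1}\). Its tangent cone at infinity is a nonzero stationary cone in \(\{t\ge0\}\), so it is supported in \(\{t=0\}\) by \cite[\S36]{Simon}. But the displayed bound is scale invariant and allows no mass there. This is a contradiction.

Suppose next that \(p_k\in P_1\) and \(d(p_k,P_2)\to0\). Move \(p_k\) to \((0,1)\) by a horizontal translation and a dilation. The images of \(P_1\) and \(P_2\) subconverge to stationary integral varifolds \(V_1,V_2\), with \(V_1+V_2\le V\) for some limit \(V\). Their supports meet at \((0,1)\). At each common point the density of \(V\) is at least two, so the point is singular. Thus the supports meet in a nonempty set of zero \(\mathcal H^{n-2}\) measure. Ilmanen's maximum principle \cite{Ilm} states that this is impossible.
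\end{proof}

\begin{prop}\label{Frankel}
If a limit is a cone and has at least two pieces, then every piece is flat.
\end{prop}
\begin{proof}
Fix distinct pieces \(P_1,P_2\). Let \(\rho=d(\cdot,P_2)\) and \(\rho_0=d(P_1,P_2)>0\). Given \(p\in P_1\), let \(p'\in\overline P_2\cap\mathbb H\) be a nearest point. A round ball touches \(\overline P_2\) at \(p'\), so the tangent cones of \(P_2\) there lie in a hyperplane. By Lemma~\ref{multiplicity}, no other piece comes near \(p'\). Hence \(p'\in P_2\).

Bend a small neighborhood of \(p'\) in \(P_2\) away from \(p\), adding \(\epsilon>0\) to its principal curvatures at \(p'\). The signed hyperbolic distance \(\tilde\rho\) to the bent piece is smooth near the geodesic from \(p'\) to \(p\). Moreover \(\tilde\rho\ge\rho\) near \(p\), with equality at \(p\).

Let \(\mathbf n=tD\tilde\rho\), \(\II\) and \(H\) be the Euclidean unit normal, second fundamental form and mean curvature of the level sets of \(\tilde\rho\). These level sets move with normal speed \(t\). Along the geodesic we therefore have \(H'=\mathbf n_{n+1}H-t|\II|^2\) and \(t'=t\,\mathbf n_{n+1}\). So \((H/t)'=-|\II|^2\), and
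\begin{equation}\label{Riccati}
 \frac Ht(p)=\frac{n\epsilon}{t(p')}-\int_0^{\rho(p)}|\II|^2 .
\end{equation}
A hyperbolic ball of radius \(\rho_0/2\) touches the level set at \(p\) from the side of \(p'\). Hence \(\II\le C/t\) at \(p\), with \(C=C(\rho_0)\). Extend \(\II\) by zero on \(\mathbf n\). Differentiating \(D\tilde\rho=\mathbf n/t\) gives
\[
 D^2\tilde\rho=t^{-1}\II-t^{-1}(dt\otimes d\tilde\rho+d\tilde\rho\otimes dt)+\mathbf n_{n+1}\,d\tilde\rho\otimes d\tilde\rho .
\]
We take the trace over \(T_pP_1\). Let \(\nu\) be the normal of \(P_1\), and put \(\beta=1-(\nu\cdot\mathbf n)^2=t^2|\nabla\tilde\rho|^2\). For a unit vector \(e\perp\mathbf n\), the trace of \(\II\) is
\[
 H-\beta\,\II(e,e)=(1-\beta)H+\beta\bigl(H-\II(e,e)\bigr)\le(1-\beta)H+(n-1)C\beta/t .
\]
Since \(P_1\) is minimal, we obtain at \(p\), with \(C_0=C_0(n,\rho_0)\),
\begin{equation}\label{distance}
 t^{-2}\dv_{P_1}(t^2\nabla\tilde\rho)\le(1-\beta)H/t+C_0|\nabla\tilde\rho|^2 .
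\end{equation}

By \eqref{Riccati} and \eqref{distance}, the locally Lipschitz function \(w=e^{-C_0\rho}\) satisfies \(\dv_{P_1}(t^2\nabla w)\ge0\) in the barrier sense, hence weakly. Dilations are hyperbolic isometries, so \(w\) is homogeneous of degree zero, and the same inequality holds on the link \(P_1\cap S^n\). For \(\zeta\) compactly supported in the link,
\[
 \int t^2\zeta^2|\nabla w|^2\le4\int t^2|\nabla\zeta|^2 .
\]
The singular set has zero capacity. A cutoff between the heights \(s\) and \(2s\) costs a constant times the volume of \(\{t<2s\}\) in the link, which tends to zero with \(s\). Hence \(\rho\equiv\rho_0\) on \(P_1\).

By symmetry, \(d(\cdot,P_1)\equiv\rho_0\) on \(P_2\), so every \(p'\in P_2\) is a nearest point for some \(p\in P_1\). For such a pair, \(\tilde\rho|_{P_1}\) has a local minimum at \(p\). Then \eqref{distance} gives \(H(p)\ge0\), and \eqref{Riccati} gives \(\int|\II|^2\le n\epsilon/t(p')\). Letting \(\epsilon\to0\) on an initial segment of the geodesic, we find that the second fundamental form of \(P_2\) vanishes at \(p'\).
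\end{proof}

\begin{proof}[Proof of Theorem~\ref{structure} for noncompact boundary]
The volume growth is Proposition~\ref{growth}. Suppose that \(M\) has more than one end. By Proposition~\ref{Lu}(a), it remains to show that \(r|h|\to0\).

Let \(\lambda_j\to\infty\), and pass to a subsequence along which \(M_j=\lambda_j^{-1}M\) has a limit \(V\). The capillary monotonicity formula \cite[Lemma 4.1]{WZ} gives \(X\cdot\nu=0\) on \(V\), so \(V\) is a cone. By \eqref{Sob} and Lemma~\ref{wall}, two different ends have nonzero stationary limits in \(\mathbb H\). Since \(V\) has multiplicity one, these share no piece. So Proposition~\ref{Frankel} applies.

Thus \(V\) is a finite union of disjoint half-hyperplanes through \(0\). Being disjoint, they have a common boundary, say \(\{x_n=t=0\}\). By the second bound in Lemma~\ref{wall}, the limiting normal on each of them has \(\nu_{n+1}=\cos\theta\). By the first bound, no volume concentrates on \(\{t=0\}\). Therefore
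\[
 \mathcal E_j=\int_{M_j\cap B_2}\bigl(\nu_1^2+\dots+\nu_{n-1}^2+(\nu_{n+1}-\cos\theta)^2\bigr)\longrightarrow0 .
\]
We now use the sheeting theorem \cite[Theorem 1.15]{WZ}, which holds for all \(n\) and \(\theta\). It concerns a stable capillary hypersurface of bounded area in a fixed ball centered on \(\{t=0\}\). If its excess \(\mathcal E\), defined as above, is small, then \(|h|\le C\mathcal E^{1/2}\) in a smaller concentric ball. So \(h\to0\) on \(M_j\) near \(\partial B_1\cap\{t=0\}\). On the rest of \(\partial B_1\), the same follows from the smooth convergence to \(V\). Hence \(r|h|\to0\).
\end{proof}

\section{The classification}\label{sec:class}
In \cite{Lu}, uniqueness of the hairpin is obtained by continuation in \(\theta\), which uses index one and \eqref{range}. We give a direct argument that needs neither. Let \(v\) be as in Proposition~\ref{Lu}(c). It solves
\begin{equation}\label{MSE}
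 \tr\bigl(\mathsf G(Dv)D^2v\bigr)=0,\qquad\mathsf G(p)=I-\frac{p\otimes p}{1+|p|^2}.
\end{equation}
It is analytic up to \(\partial\mathcal D\), by \cite{Mor} applied to \(M\) as a local graph over a vertical half-hyperplane. On the strip \(\Sigma\), the matrix \(D^2v\) splits into its \((x_1,x_n)\)-block \(A\) and the eigenvalue \(k=v_1/x_1\), of multiplicity \(n-2\). We have \(k<0\); on the axis, where \(k=v_{11}\), this is Hopf's lemma for \(v_1\).

\begin{lemm}\label{Gauss}
We have \(\det A<0\), and \(Dv\) is a diffeomorphism from \(\overline{\mathcal D}\) onto \(\mathcal B=\{|p|\le\tau\}\setminus\{\pm\tau e_n\}\).
\end{lemm}
\begin{proof}
On the axis \(A\) is diagonal, with \(v_{11}<0<v_{nn}\) by \eqref{MSE}. On the other boundary curve of \(\Sigma\), let \(T\) be the unit tangent and \(\mathbf n=Dv/\tau\). Since \(|Dv|\) is constant there, \(A\) is diagonal in this frame. The inequality \(q>0\) says that \(v_{\mathbf{nn}}<0\), and then \eqref{MSE} and \(k<0\) give \(v_{TT}>0\). Near infinity, \eqref{expansion} shows that the graph of \(v|_\Sigma\) has negative Gauss curvature. So \(\det A<0\) outside the interior of a closed topological disc \(\Delta\subset\operatorname{int}\Sigma\).

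For \(c\in\R\), the functions \(v_n\) and \(f_c=x_1v_1+(x_n-c)v_n-v\) solve the linearization of \eqref{MSE}. In \(\operatorname{int}\Sigma\) this is a planar elliptic equation with analytic coefficients and no zeroth-order term. Their planar gradients are \(A(0,1)^{\mathsf T}\) and \(A(x_1,x_n-c)^{\mathsf T}\), so they are nonconstant. Hence their critical points are isolated saddles, of negative index.

We first apply Rad\'o's argument to \(v_n\). It is strictly monotone on both boundary curves; on the second one, \(\partial_Tv_n=v_{TT}\,T\cdot e_n\ne0\) because \(v_1\ne0\). It tends to \(\pm\tau\) at the two ends. By the maximum principle, the sets \(\{v_n>c\}\) and \(\{v_n<c\}\) are therefore connected in the strip with its two ends added. By the Jordan curve theorem, \(v_n\) has no saddle point. So its gradient has winding number zero along \(\partial\Delta\).

Next we compare winding numbers, as in \cite{AN}. Since \(x_1>0\), the segment from \((0,1)\) to \((x_1,x_n-c)\) avoids the origin, and \(A\) is invertible on \(\partial\Delta\). Thus the gradient of \(f_c\) also has winding number zero, and it has no zero in \(\Delta\). As \(c\) is arbitrary, \(A\) has no kernel in \(\Delta\). So \(\det A<0\) everywhere.

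It follows that \(Dv:\overline{\mathcal D}\to\mathcal B\) is a local diffeomorphism of manifolds with boundary. It is proper, because \(Dv\to\pm\tau e_n\) at infinity. Since \(\mathcal B\) is simply connected, it is a diffeomorphism.
\end{proof}

\begin{prop}\label{unique}
For given \(n\) and \(\theta\), any two hypersurfaces as in Proposition~\ref{Lu}\textup{(c)} agree up to a dilation and a horizontal rigid motion.
\end{prop}
\begin{proof}
Let them be the graphs of \(v\) and \(\tilde v\). By Lemma~\ref{Gauss}, we may regard \(S=D^2v\), \(k\), and the Legendre transform \(w=y\cdot Dv-v\) as analytic functions of \(p=Dv\in\mathcal B\). Then
\[
 Dw=y,\qquad D^2w=S^{-1},\qquad w_i=p_i/k\quad(i<n).
\]
Define \(\tilde S,\tilde k,\tilde w\) in the same way.

On the upper end, \(p=(-D_{x'}u,1)/u_t\). So \(\epsilon=\bigl(|D_{x'}u|^2+\sin^2\theta\,(u_t-1/\tau)^2\bigr)^{1/2}\) is the same function of \(p\) for both solutions. By \eqref{expansion} and the symmetry in \(x'\),
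\[
 \epsilon=(1+o(1))(n-2)m\rho^{1-n},\qquad k=-(1+o(1))\,\tau(n-2)m\rho^{-n}.
\]
Hence \(\tilde k/k\to(m/\tilde m)^{1/(n-1)}\) as \(p\to\tau e_n\). The limit at \(-\tau e_n\) is the same. So \(\tilde k/k\) attains its maximum or its minimum at some \(p^*\in\mathcal B\).

Dilating a solution multiplies its \(k\) by a positive constant. After a dilation, and after exchanging the solutions if necessary, \(W=w-\tilde w\) therefore satisfies
\begin{equation}\label{sign}
 W_i=p_i\sigma\quad(i<n),\qquad\sigma=1/k-1/\tilde k\ge0,\qquad\sigma(p^*)=0 .
\end{equation}
We may assume that \(p^*\) lies in the \((p_1,p_n)\)-plane, with \(p_1^*\ge0\). By \eqref{MSE},
\begin{equation}\label{difference}
 \tilde S-S=\tilde S\,D^2W\,S,\qquad\tr\bigl(\mathsf G\,\tilde S\,D^2W\,S\bigr)=0 .
\end{equation}

We claim that \(D^2W(p^*)=0\). By \eqref{sign}, only its \((p_1,p_n)\)-block can be nonzero. If this block is singular, then \(\tilde S-S\) is symmetric of rank at most one, hence semidefinite, and \eqref{difference} makes it zero. This covers the case \(|p^*|<\tau\), where \(DW_1(p^*)=0\).

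Let \(|p^*|=\tau\), and parametrize the boundary half-circle by \(\tau(\cos\varphi\,e_1+\sin\varphi\,e_n)\), \(|\varphi|<\frac\pi2\). Its unit tangent \(T\) is an eigenvector of \(S\) and \(\tilde S\), so
\[
 \frac d{d\varphi}W_1=-\tau\sin\varphi\,W_{TT}.
\]
The function \(W_1\) has a minimum at \(p^*\). If \(\varphi\ne0\) there, then \(W_{TT}(p^*)=0\) and the block is again singular. If \(\varphi=0\), differentiating once more gives \(W_{nn}(p^*)\le0\). Also \(W_{11}(p^*)\le0\), because \(e_1\) is the outer normal. At this point \(S\) and \(\tilde S\) are diagonal, and corresponding entries have the same sign. So \eqref{difference} says that a positive combination of \(W_{11}\) and \(W_{nn}\) vanishes. This proves the claim.

Suppose that \(W\) is not affine. Let \(P\) be the first nonzero homogeneous term of degree at least two in its Taylor series at \(p^*\). Then \(\deg P\ge3\). By \eqref{difference}, \(P\) solves the elliptic equation with constant coefficient matrix \((S\mathsf GS)(p^*)\). So does \(P_1=\partial_1P\), which by \eqref{sign} is nonnegative on a half-space whose boundary contains the origin. Since \(P_1\) vanishes to second order at the origin, Hopf's lemma gives \(P_1=0\).

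Then \(P_i=0\) for all \(i<n\). This follows from rotational symmetry if \(p_1^*=0\), and from \(p_1W_i=p_iW_1\) if \(p_1^*>0\). So \(P\) depends on one variable only, contradicting the elliptic equation. Hence \(W\) is affine, and the two graphs differ by a translation. The translation is horizontal, because both boundaries lie in \(\{t=0\}\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{classification}]
Part (1) follows from Theorem~\ref{structure} and Proposition~\ref{Lu}(b). In part (2), let \(M\) be nonflat and of finite index; this includes index one. By Theorem~\ref{structure}, \(M\) has Euclidean volume growth. It is regular at infinity, by the same theorem if it has more than one end, and by Proposition~\ref{Lu}(a) if \eqref{range} holds. Proposition~\ref{unique} now identifies \(M\) with the capillary hairpin.
\end{proof}

\appendix
\section{One-ended examples of index one}\label{sec:example}
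The examples are built from the cone \(\mathbf C=\{|\eta|=\sqrt5\,|\xi|\}\), where \((\xi,\eta)\in\R^2\times\R^6\). By a theorem of Simoes \cite{Sim} (see also \cite{Law}), this minimal cone is not area-minimizing.

\begin{proof}[Proof of Theorem~\ref{example}]
\emph{The profile.} Put \(a=|\xi|\). A hypersurface \(|\eta|=b(a)\) is minimal when \(b''=(1+b'^2)(5/b-b'/a)\). In the variables \(U=b/(\sqrt5a)\), \(V=b'/\sqrt5\) and \(s=\log a\), this reads
\[
 \dot U=V-U,\qquad\dot V=(1+5V^2)(U^{-1}-V).
\]
The quadrant \(U,V>0\) is forward invariant. Its only equilibrium \((1,1)\) represents \(\mathbf C\) and has eigenvalues \(-3\) and \(-4\). Let \(F=1-U^3V\) and \(w=U^{-2}\). On \(\{F=0\}\),
\begin{equation}\label{barrier}
 \dot F=w^{-1}(w-1)^2(5w^2+2w-1).
\end{equation}
Also \(\dot V>\dot U\) where \(V=U<1\). So \(\mathcal R=\{U<V<U^{-3}\}\) is forward invariant, and its orbits tend to \((1,1)\) with \(U\) increasing.

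The smooth invariant minimal hypersurface through \(\{|\xi|=1,\eta=0\}\) has \(a=1+b^2/12+O(b^4)\). Its orbit starts with \(U\to0\) and \(UV\to\frac65\), hence lies in \(\mathcal R\). Its dilates therefore foliate the side \(\{U<1\}\) of \(\mathbf C\).

Let \(\Gamma\) be the smooth solution with \(b(0)=1\) and \(b'(0)=0\). Initially \(0<V<U\). If this persisted, \(U\) would decrease from \(\infty\) to \(1\), and the dilates of \(\Gamma\) would foliate the other side. The normals of the two foliations would then calibrate \(\mathbf C\), contrary to Simoes's theorem. So there is a first time at which \(V=U\). At that time \(\dot V\ge0\), which forces \(U<1\), and the orbit enters \(\mathcal R\). Thus \(\Gamma\) is smoothly asymptotic to \(\mathbf C\). The Jacobi field \(X\cdot\nu\), which is proportional to \(a(U-V)\), has exactly one zero on the profile.

The linearization at \((1,1)\) gives \(\dot F=-3F\). Together with \eqref{barrier}, this yields \(\dot F\ge-\frac72F\) in \(\mathcal R\) near \((1,1)\). So the orbit converges at the slow rate \(e^{-3s}\), and \(|X\cdot\nu|\) is comparable to \(r^{-2}\) at infinity.

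\emph{The index.} Let \(\mathcal D^{1,2}\subset L^{14/5}\) be the completion of \(C_c^\infty(\Gamma)\) in the Dirichlet norm. Decompose functions into spherical harmonics of degrees \((k,l)\) on \(S^1\times S^5\). In the mode \((0,0)\), Sturm's theorem applied to \(X\cdot\nu\) gives index one. There is no kernel, because \(X\cdot\nu\notin L^{14/5}\).

In the modes \((1,0)\) and \((0,1)\), translations give the positive solutions \(b'/\sqrt{1+b'^2}\) and \(1/\sqrt{1+b'^2}\), which do not decay. So \(Q\) is nonnegative and has no kernel in these modes. The same follows for all higher modes, whose angular terms are larger.

Since \(r^2|h|^2\to6<\frac{25}4\), Hardy's inequality shows that \(Q\) is a compact perturbation of a coercive form on \(\mathcal D^{1,2}\). So \(Q\) is represented by an invertible operator with exactly one negative direction. The same holds on the half \(M_0=\Gamma\cap\{t\ge0\}\), where \(t=\eta_6\). This is the example for \(\theta=\frac\pi2\).

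\emph{Nearby angles.} Let \(C^{j,\alpha}_\gamma\) be the weighted H\"older space of \(O(2)\)-invariant functions of growth \(r^\gamma\) on \(M_0\) or \(\partial M_0\). For small \(f\in C^{2,\alpha}_1\), the normal graph of \(f\) is properly embedded. It lies in \(\R^8_+\), with boundary in \(\{t=0\}\), because \(|\nu_8|\le Ct/r\). Its mean curvature and the cosine of its contact angle define a smooth map
\[
 \mathcal F:C^{2,\alpha}_1\longrightarrow C^{0,\alpha}_{-1}\times C^{1,\alpha}_0,\qquad D\mathcal F(0)=(-\Delta-|h|^2,\ \partial_\mu).
\]
We check that \(D\mathcal F(0)\) is onto. After extending the Neumann data and reflecting, this is a question about \(\Delta+|h|^2\) on \(\Gamma\). By the Fredholm theory on conical ends \cite{LM}, it suffices that \(1\) is not an indicial root and that no nonzero Jacobi field is \(O(r^{-6})\). The second condition was shown above. The indicial roots of the modes \((0,l)\) solve \(\gamma(\gamma+5)+6=\frac65l(l+4)\). The value \(\gamma=1\) would require \(l(l+4)=10\), which has no integer solution.

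The implicit function theorem now gives \(f\) with \(\mathcal F(f)=(0,\cos\theta)\) and \(\|f\|\le C|\cos\theta|\). Its graph has one end, noncompact boundary and Euclidean volume growth. Its metric and the functions \(r^2|h|^2\) and \(rq\) differ from those of \(M_0\) by \(O(|\cos\theta|)\), uniformly. By Hardy's inequality and \eqref{trace}, its form \(Q\) converges in norm to that of \(M_0\) as \(\theta\to\frac\pi2\). Hence its index is one.
\end{proof}

\end{document}
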